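\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
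\newtheorem{exs}[thm]{Examples}

\title{Reflection positive one-parameter groups\\ and Schur functions on a quadrant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neeb and \'Olafsson showed that a reflection positive one-parameter group with cyclic positive subspace and without fixed vectors is equivalent to the translation group on some $L^2(\R,\cM)$, and they asked which reflections occur in this realization. Schober answered this question when $\dim\cM=1$ and the positive subspace is maximal. We answer it without either assumption. An explicit M\"obius transformation identifies the possible reflections with the $B(\cM)$-valued Schur functions on a quadrant that are unitary almost everywhere on one of its two edges. This classifies all such groups up to equivalence. We also determine the maximal ones, and we show that every positive contractive Hankel operator, of any multiplicity, comes from one of them. In finite multiplicity the classification is by matrix-valued measures, and the positive subspace always has a maximal positive extension invariant under positive times.
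\end{abstract}

\section*{Introduction}

Reflection positivity is the condition under which the time translations of a euclidean field theory give rise to a positive Hamiltonian. Its abstract form is a \emph{reflection positive one-parameter group} $(\cE,\cE_+,\theta,U)$. Here $U$ is a unitary one-parameter group on $\cE$, the unitary involution $\theta$ satisfies $\theta U_t\theta=U_{-t}$, and $\cE_+$ is a closed subspace, invariant for $t\ge0$, on which $\la\theta f,f\ra\ge0$.

The basic structure theorem is due to Neeb and \'Olafsson \cite[Props.~3.8, 3.14]{NO15}. If $\cE_+$ is cyclic, the fixed vectors split off, and what remains is outgoing in the sense of Lax and Phillips \cite{LP67}. Thus $U$ acts by translations on $\cE=L^2(\R,\cM)$, the positive subspace is $\cE_+=L^2(\R_+,\cM)$, and
\[ \hat{\theta f}(p)=m(p)\hat f(-p) \]
for a unitary-valued function $m$ with $m(-p)=m(p)^*$. This is a normal form for $(\cE,\cE_+,U)$, but it does not say which functions $m$ occur. That question is raised in \cite[Rem.~3.15]{NO15} and again in \cite[Prob.~4.4.5]{NO18}. The purpose of this article is to answer it.

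The positivity of $\cE_+$ means that the Hankel operator with symbol $m$ is positive. Adamo, Neeb and Schober \cite{ANS22} used this to realize positive scalar Hankel operators by reflection positive groups after a change of the scalar product. Their symbols are built from Pick functions. The closest earlier result is in Schober's thesis \cite[Ch.~4]{Sch23}. It classifies the functions $m$ under the two assumptions that $\dim\cM=1$ and that $\cE_+$ is maximal $\theta$-positive, and it lists the general case as open. In \cite{Sch24}, Schober constructs symbols for positive Hankel operators of arbitrary multiplicity and identifies those that come from standard subspaces. His normal form for general reflection positive groups keeps the positivity of the Hankel operator as a hypothesis. For recent work on standard subspaces in the Lax--Phillips picture, see \cite{ANS26}.

Section~\ref{sec:1} fixes the setting, and Section~\ref{sec:2} contains our main result (Theorem~\ref{thm:main}). For every separable $\cM$, the functions $m$ that occur are exactly
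\[ m(x)=\big(S(x)+b(x)\big)\big(\1+b(x)S(x)\big)^{-1},\qquad b(x)=\frac{1-x}{1+x},\quad x>0. \]
Here $S$ is any holomorphic contraction-valued function on the first quadrant whose boundary values on $\R_+$ are unitary almost everywhere. Up to conjugation by a constant unitary operator, $S$ is a complete invariant. If $\dim\cM<\infty$, then, apart from a summand on which $m=\1$, the formula becomes
\begin{equation}\label{eq:intro}
 m(x)=\big(\Lambda(x^2+i0)-ix\big)\big(\Lambda(x^2+i0)+ix\big)^{-1},
\end{equation}
where $\Lambda$ is any matrix Pick function whose measure is singular on $\R_+$ (Corollary~\ref{cor:finite}). The example $\frac{\lambda-ix}{\lambda+ix}$ of \cite{NO15} is the case of a positive constant $\Lambda$.

The expression \eqref{eq:intro} is familiar from scattering theory. Up to sign, it is the reflection coefficient of a Schr\"odinger operator whose potential vanishes on a half line. Grudsky and Rybkin \cite{GR11,GR15} use such scalar functions as Hankel symbols and treat them by deforming contours; see \cite{GK21} for related formulas in Lax--Phillips theory. Our point is that reflection positivity alone forces this form. To prove it, we combine $\cE$ with its Osterwalder--Schrader quantization to obtain a selfadjoint extension of $-d^2/dt^2$ on $\R_+$ in a larger Hilbert space. We then argue as in the Krein--Naimark theory of generalized resolvents (\cite[App.~I]{AG93}).

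In Section~\ref{sec:3} we read off the quantized semigroup from the behavior of $m$ at the other edge of the quadrant and discuss examples. Section~\ref{sec:4} treats the case where $\cE_+$ is maximal. These groups correspond to the Schur functions on the right half plane that are hermitian on $\R_+$ (Theorem~\ref{thm:max}), and every positive contractive Hankel operator arises from one of them (Theorem~\ref{thm:hankel}). For $\dim\cM=1$, the latter statement is due to Schober \cite[Ch.~5]{Sch23}. In Section~\ref{sec:5} we show that, in finite multiplicity, every reflection positive group is obtained from a maximal one by shrinking the positive subspace with an inner function (Theorem~\ref{thm:fact}). The classical facts that we need are stated in Appendix~\ref{app}.

\tableofcontents

\subsection*{Notation and terminology}

Hilbert spaces are complex and separable, and scalar products are linear in the first argument. We put $\R_+=\,]0,\infty[$ and
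\[ \C_+=\{\Im z>0\},\qquad \C_r=\{\Re z>0\},\qquad Q=\C_+\cap\C_r. \]
The real and imaginary parts of the variable $z$ are always called $x$ and $y$. A \emph{sector} is a set $\{z\colon 0<\arg z<\alpha\}$ with $\alpha<\pi/2$. The Fourier and Laplace transforms are
\[ \hat f(p)=\frac1{\sqrt{2\pi}}\int_\R f(t)e^{-ipt}\,dt,\qquad \cL f(\lambda)=\int_0^\infty f(t)e^{-\lambda t}\,dt. \]
A \emph{Schur function} is a holomorphic function whose values are contractions in $B(\cM)$. A Schur function on $\C_+$ is \emph{inner} if its boundary values are unitary almost everywhere. A \emph{Pick function} is a holomorphic function $\Lambda\colon\C_+\to B(\cM)$ with $\Im\Lambda=\frac1{2i}(\Lambda-\Lambda^*)\ge0$.

\section{Symbols of reflection positive one-parameter groups}\label{sec:1}

In this section we recall the outgoing realization and express positivity and maximality in terms of the function $m$.

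\begin{defn}
Let $\theta$ be a unitary involution on a Hilbert space $\cE$. A subspace is \emph{$\theta$-positive}, resp., \emph{$\theta$-negative}, if its elements satisfy $\la\theta f,f\ra\ge0$, resp., $\le0$. A \emph{reflection positive one-parameter group} $(\cE,\cE_+,\theta,U)$ consists, in addition, of a closed $\theta$-positive subspace $\cE_+$ and a strongly continuous unitary one-parameter group $U$ such that
\[ \theta U_t\theta=U_{-t}\quad(t\in\R),\qquad U_t\cE_+\subseteq\cE_+\quad(t\ge0). \]
We call $\cE_+$ \emph{cyclic} if $\bigcup_tU_t\cE_+$ is dense, and \emph{maximal} if it is not properly contained in any $\theta$-positive subspace. An \emph{equivalence} of two such quadruples is a unitary operator respecting $\cE_+$, $\theta$ and $U$.
\end{defn}

\begin{defn}
Let $\cM$ be a Hilbert space and put
\begin{equation}\label{eq:model}
 \cE=L^2(\R,\cM),\qquad \cE_+=L^2(\R_+,\cM),\qquad (U_tf)(s)=f(s-t).
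\end{equation}
We write $P_+\colon\cE\to\cE_+$ for the projection and $\cD=C_c^\infty(\R_+)\otimes\cM$ for the algebraic tensor product. A \emph{symbol} is a weakly measurable function $m\colon\R\to B(\cM)$, modulo null sets, with $\|m(p)\|\le1$ and $m(-p)=m(p)^*$. It defines a hermitian contraction $\theta_m$ on $\cE$ and a \emph{Hankel operator} $H_m$ on $\cE_+$ by
\[ \hat{\theta_mf}(p)=m(p)\hat f(-p),\qquad H_m=P_+\theta_mP_+^*. \]
Note that $\theta_mU_t=U_{-t}\theta_m$. We call $m$ \emph{reflection positive} if $H_m\ge0$, and \emph{unitary} if almost all its values are unitary. A unitary reflection positive symbol is \emph{maximal} if $\cE_+$ is maximal for $\theta_m$.
\end{defn}

By (A3) in the appendix, the unitary involutions $\theta$ of $L^2(\R,\cM)$ with $\theta U_t\theta=U_{-t}$ are exactly the $\theta_m$ with $m$ unitary. We admit non-unitary symbols because our proofs cover them without any change.

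\begin{thm}\label{thm:NO}
{\rm(\cite[Prop.~3.8, Rem.~3.9, Prop.~3.14, Rem.~3.15]{NO15})}
A reflection positive one-parameter group with cyclic $\cE_+$ is the direct sum of two parts. The first is the space $\cE_{\rm fix}\subseteq\cE_+$ of $U$-fixed vectors, on which $\theta=\1$. The second is equivalent to \eqref{eq:model} with $\theta=\theta_m$, for some $\cM$ and some unitary reflection positive symbol $m$.
\end{thm}

From now on $\cE$, $\cE_+$ and $U$ are given by \eqref{eq:model}, unless stated otherwise. The next two lemmas are standard (cf.\ \cite[Prop.~3.2]{NO15} and \cite[Ch.~V]{Bo74}).

\begin{lem}\label{lem:os}
Let $m$ be reflection positive, let $\hat\cE$ be the Hilbert space defined by the form $\la\theta_mf,g\ra$ on $\cE_+$, and let $q\colon\cE_+\to\hat\cE$ be the canonical contraction, so that $q^*q=H_m$. Then there is a selfadjoint operator $A\ge0$ on $\hat\cE$ with $e^{-tA}q=qU_t$ for $t\ge0$. For $f\in\cD$, the vector $qf$ lies in the domain of $A$ and $Aqf=qf'$.
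\end{lem}

\begin{proof}
For $f,g\in\cE_+$ and $s,t\ge0$ we have $\la qU_sf,qU_tg\ra=\la\theta_mU_{s+t}f,g\ra$. By the Cauchy--Schwarz inequality, the continuous function $t\mapsto\|qU_tf\|^2$ is therefore convex on $[0,\infty[$. It is bounded, hence non-increasing. So $qf\mapsto qU_tf$ defines a strongly continuous semigroup of hermitian contractions, which we write as $e^{-tA}$. The last assertion follows by differentiating at $t=0$.
\end{proof}

\begin{lem}\label{lem:max}
Let $\theta$ be a unitary involution on any Hilbert space and $\cF$ a closed $\theta$-positive subspace. Then $(\1+\theta)\cF$ is closed, and the following are equivalent:
\begin{description}
\item[\rm(i)] $\cF$ is maximal.
\item[\rm(ii)] $(\1+\theta)\cF=\ker(\theta-\1)$.
\item[\rm(iii)] $\cF^\perp$ is $\theta$-negative.
\end{description}
In particular, a unitary symbol $m$ is maximal if and only if both $m$ and $-m^*$ are reflection positive.
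\end{lem}

\begin{proof}
On a $\theta$-positive subspace we have $\|(\1+\theta)f\|^2\ge2\|f\|^2$. This shows that $(\1+\theta)\cF$ is closed and that (ii) implies (i). If $w\in\cF^\perp$ and $\la\theta w,w\ra>0$, then $\theta w\notin\cF$ and $\cF+\C\theta w$ is $\theta$-positive. So (i) implies (iii). If (ii) fails, some $\theta$-fixed vector $w\ne0$ is orthogonal to $(\1+\theta)\cF$, hence to $\cF$, and (iii) fails.

The map $f\mapsto f^\vee$, where $f^\vee(t)=f(-t)$, takes $\cE_+$ onto $\cE_+^\perp$, and $\la\theta_mf^\vee,f^\vee\ra=\la\theta_{m^*}f,f\ra$. This gives the last assertion.
\end{proof}

\section{Analytic continuation to the quadrant}\label{sec:2}

In this section we show that reflection positivity is equivalent to a pointwise inequality for a holomorphic extension of the symbol. The inequality is then solved by a M\"obius transformation.

\begin{defn}
An \emph{extension} of a symbol $m$ is a holomorphic function $Q\to B(\cM)$ that is bounded on every sector and has the boundary value $m(x)$ for almost every $x>0$. By (A1), there is at most one extension. We denote it by $m(z)$.
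\end{defn}

\subsection{A family of operator balls}

For $z\in\C_r$, $X\in B(\cM)$ and $v\in\cM$, we put
\[ b(z)=\frac{1-z}{1+z},\qquad \Delta_z(X,v)=x\big(\|v\|^2-\|Xv\|^2\big)-2y\Im\la Xv,v\ra. \]
Note that $|b(z)|<1$.

\begin{lem}\label{lem:ball}
For $z\in\C_r$, $b=b(z)$ and $X\in B(\cM)$, the following are equivalent:
\begin{description}
\item[\rm(i)] $\|xX+iy\1\|\le|z|$.
\item[\rm(ii)] $\Delta_z(X,v)\ge0$ for all $v\in\cM$.
\item[\rm(iii)] $X=(S+b)(\1+bS)^{-1}$ for a contraction $S$.
\end{description}
In this case $\|X\|\le2|z|/x$ and $S=(X-b)(\1-bX)^{-1}$. If $y=0$, then $X$ is unitary if and only if $S$ is.
\end{lem}

\begin{proof}
We have $1-|b|^2=4x|1+z|^{-2}$ and $\Im b=-2y|1+z|^{-2}$. Expanding the norms gives
\begin{align}
 |z|^2\|v\|^2-\|(xX+iy)v\|^2&=x\,\Delta_z(X,v),\label{eq:ball1}\\
 \|(\1-bX)v\|^2-\|(X-b)v\|^2&=4|1+z|^{-2}\Delta_z(X,v).\label{eq:ball2}
\end{align}
By \eqref{eq:ball1}, (i) and (ii) are equivalent. If (iii) holds, then $X-b=S(\1-bX)$, and \eqref{eq:ball2} gives (ii).

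Assume (i) and (ii). The bound on $\|X\|$ is immediate. Every spectral value $w$ of $X$ satisfies $|xw+iy|\le|z|$. By the scalar case of the two identities, $|w-b|\le|1-bw|$. As $b^2\neq1$, this excludes $bw=1$. So $\1-bX$ is invertible, and $S=(X-b)(\1-bX)^{-1}$ is a contraction by \eqref{eq:ball2}. Solving for $X$ gives (iii).

If $y=0$, then \eqref{eq:ball2} shows that $S$ is isometric if and only if $X$ is. Since $b$ is real, the same applies to $S^*$ and $X^*$.
\end{proof}

\subsection{Rotating the contour}

\begin{prop}\label{prop:suff}
If the symbol $m$ has an extension with $\Delta_z(m(z),v)\ge0$ for all $z\in Q$ and $v\in\cM$, then $m$ is reflection positive.
\end{prop}

\begin{proof}
It suffices to consider $f\in\cD$. The function $F(z)=\hat f(-z)$ is entire and
\[ \|F(z)\|+\|F'(z)\|\le C(1+|z|)^{-2}\quad\text{for}\quad y\ge0. \]
Hence $G(z)=\la m(z)F(z),F(-\bar z)\ra$ is holomorphic on $Q$ and is $O((1+|z|)^{-4})$ on every sector. For $\pi/4\le\alpha<\pi/2$ we obtain
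\begin{equation}\label{eq:rot}
 \la\theta_mf,f\ra=2\Re\int_0^\infty G(p)\,dp=2\int_0^\infty\Re\big(e^{i\alpha}G(re^{i\alpha})\big)\,dr.
\end{equation}
The first equality uses $m(-p)=m(p)^*$. For the second, apply Cauchy's Theorem between the rays $\varepsilon e^{i\alpha}+\R_+$ and $e^{i\alpha}(\varepsilon+\R_+)$ and let $\varepsilon\to0$ by dominated convergence.

Put $z=re^{i\alpha}$, $\kappa=\cot\alpha=x/y$, $X=m(z)$, and
\[ v=F(z),\qquad w=e^{-i\alpha}F(-\bar z)+iF(z). \]
Then $e^{i\alpha}G(z)=i\la Xv,v\ra+\la Xv,w\ra$. The hypothesis says that $-\Im\la Xv,v\ra\ge\frac\kappa2(\|Xv\|^2-\|v\|^2)$. Therefore
\begin{equation}\label{eq:lower}
 \Re\big(e^{i\alpha}G(z)\big)\ge\frac\kappa2\|Xv\|^2-\frac\kappa2\|v\|^2-\|Xv\|\|w\|
 \ge-\frac\kappa2\|v\|^2-\frac{\|w\|^2}{2\kappa}.
\end{equation}
To estimate $w$, write
\[ w=e^{-i\alpha}\big(F(-\bar z)-F(z)\big)+(e^{-i\alpha}+i)F(z). \]
The segment from $z$ to $-\bar z$ has length at most $2r\kappa$ and lies at height $y\ge r/2$. Moreover, $|e^{-i\alpha}+i|\le\frac\pi2-\alpha\le\kappa$. So $\|w\|\le C'\kappa(1+r)^{-1}$, with $C'$ independent of $r$ and $\alpha$. Now \eqref{eq:rot} and \eqref{eq:lower} give $\la\theta_mf,f\ra\ge-C''\kappa$, and we let $\alpha\to\pi/2$.
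\end{proof}

\subsection{A selfadjoint extension of the second derivative}

Let $m$ be reflection positive, $\theta=\theta_m$, and let $q$ and $A$ be as in Lemma~\ref{lem:os}. Let $L_0=-d^2/dt^2$, as a selfadjoint operator on $\cE$. It multiplies $\hat f$ by the even function $p^2$, so it commutes with $\theta$. We define
\[ J\colon\cE_+\to\hat\cE\oplus\cE,\quad Jf=\big(qf,(\1-\theta)^{1/2}f\big),\qquad L=(-A^2)\oplus L_0. \]
Then $J$ is isometric, $L$ is selfadjoint, and $LJf=J(-f'')$ for $f\in\cD$. For $z\in\C_+\setminus i\R$, the number $z^2$ is not real, and
\begin{equation}\label{eq:res}
 J^*(L-z^2)^{-1}J=P_+(L_0-z^2)^{-1}P_+^*-K(z),
\end{equation}
where
\begin{equation}\label{eq:K}
 K(z)=q^*(A^2+z^2)^{-1}q+P_+(L_0-z^2)^{-1}\theta P_+^*.
\end{equation}
For $z\in\C_+$ we also need the operator
\[ E_z\colon\cM\to\cE_+,\qquad (E_zv)(t)=e^{izt}v\quad(t>0). \]
It satisfies $E_z^*E_z=(2y)^{-1}\1$, so $2yE_zE_z^*$ is the projection onto its range.

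\begin{prop}\label{prop:nec}
Every reflection positive symbol $m$ has an extension, namely
\begin{equation}\label{eq:ext}
 m(z)=-2iz(1-iz)^2E_i^*K(z)E_i,
\end{equation}
and $\Delta_z(m(z),v)\ge0$ for all $z\in Q$ and $v\in\cM$.
\end{prop}

\begin{proof}
We write $\tilde m(z)$ for the right hand side of \eqref{eq:ext}. It is holomorphic on $Q$.

\emph{Step 1: Factorization of $K(z)$.} For $f\in\cD$ and $z\in\C_+\setminus i\R$, Lemma~\ref{lem:os} gives
\[ K(z)(f''+z^2f)=q^*qf-P_+\theta f=0. \]
The orthogonal complement in $\cE_+$ of all the vectors $f''+z^2f$ consists of the square integrable solutions of $g''+\bar z^2g=0$. This is the range of $E_{-\bar z}$, so
\[ K(z)=2yK(z)E_{-\bar z}E_{-\bar z}^*. \]
Since $K(z)^*=K(-\bar z)$, we also have $K(z)=2yE_zE_z^*K(z)$. Thus $K(z)=E_zYE_{-\bar z}^*$ with $Y=4y^2E_z^*K(z)E_{-\bar z}$. From $E_i^*E_z=E_{-\bar z}^*E_i=(1-iz)^{-1}\1$ we get $\tilde m(z)=-2izY$. Hence, for $z\in Q$,
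\begin{equation}\label{eq:Kfac}
 K(z)=\frac i{2z}E_z\tilde m(z)E_{-\bar z}^*,\qquad \tilde m(z)=-8izy^2E_z^*K(z)E_{-\bar z}.
\end{equation}

\emph{Step 2: The inequality.} Fix $z\in Q$ and $v\in\cM$, and put $X=\tilde m(z)$. Let $f$ be the multiple of $E_{-\bar z}v$ with
\[ \frac i{2z}E_{-\bar z}^*f=\frac i{2z}\int_0^\infty e^{izs}f(s)\,ds=v. \]
Put $g=(L-z^2)^{-1}Jf$ and $u=J^*g$. As $\Im z^2>0$ and $\|u\|\le\|g\|$,
\begin{equation}\label{eq:diss}
 \Im\la u,f\ra=\Im\la g,(L-z^2)g\ra=\Im(z^2)\|g\|^2\ge\Im(z^2)\|u\|^2.
\end{equation}
By \eqref{eq:res}, \eqref{eq:Kfac} and the formula for the resolvent kernel of $L_0$,
\[ u(t)=\frac i{2z}\int_0^\infty e^{iz|t-s|}f(s)\,ds-e^{izt}Xv\quad\text{for}\quad t>0. \]
So $u,u',u''$ are square integrable on $\R_+$, and
\[ -u''-z^2u=f,\qquad u(0)=(\1-X)v,\qquad u'(0)=-iz(\1+X)v. \]
Integration by parts gives $\la u,f\ra=\la u(0),u'(0)\ra+\|u'\|^2-\bar z^2\|u\|^2$. Comparing with \eqref{eq:diss}, we find
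\[ 0\le\Im\la u(0),u'(0)\ra=\Re\big(\bar z\,\la(\1-X)v,(\1+X)v\ra\big)=\Delta_z(X,v). \]
In particular, $\tilde m$ is bounded on every sector (Lemma~\ref{lem:ball}).

\emph{Step 3: Boundary values.} The Fourier transform of $E_zv$ is $\frac{i}{\sqrt{2\pi}}(z-p)^{-1}v$. For unit vectors $v,w\in\cM$, formulas \eqref{eq:K} and \eqref{eq:Kfac} therefore give
\[ \la\tilde m(z)v,w\ra=-8izy^2\la(A^2+z^2)^{-1}qE_{-\bar z}v,qE_zw\ra+\int_\R k_z(p)\la m(p)v,w\ra\,dp, \]
where
\[ k_z(p)=\frac{4izy^2}{\pi(p-\bar z)^2(p^2-z^2)}. \]
For real $p$, both factors of $p^2-z^2=(p-z)(p+z)$ have modulus at least $y$, and one has modulus at least $|z|$. So $|p^2-z^2|\ge y|z|$, and in the same way $|p^2+z^2|\ge x|z|$. The term containing $A$ is thus bounded by $4y/x$, and $|k_z|$ is at most four times the Poisson kernel. The only pole of $k_z$ in $\C_+$ is $p=z$, with residue $1/(2\pi i)$, so $\int_\R k_z=1$. It follows that
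\[ |\la(\tilde m(z)-m(x))v,w\ra|\le\frac{4y}x+\frac4\pi\int_\R\frac{y\,|\la(m(p)-m(x))v,w\ra|}{(p-x)^2+y^2}\,dp. \]
As $y\to0$, the right hand side tends to $0$ at every Lebesgue point $x>0$ of $\la m(\cdot)v,w\ra$. By (A1) and the separability of $\cM$, the function $\tilde m$ is an extension of $m$.
\end{proof}

\subsection{The classification}

A Schur function $S$ on $Q$ has boundary values $S(x)$ for almost every $x>0$. By Lemma~\ref{lem:ball} with $y=0$, we obtain a symbol $m_S$ by
\begin{equation}\label{eq:mS}
 m_S(x)=\big(S(x)+b(x)\big)\big(\1+b(x)S(x)\big)^{-1},\quad m_S(-x)=m_S(x)^*\quad(x>0).
\end{equation}

\begin{thm}[Classification Theorem]\label{thm:main}
For a symbol $m$, the following are equivalent:
\begin{description}
\item[\rm(i)] $m$ is reflection positive.
\item[\rm(ii)] $m$ has an extension satisfying $\|x\,m(z)+iy\1\|\le|z|$ for all $z\in Q$.
\item[\rm(iii)] $m=m_S$ for a Schur function $S$ on $Q$.
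\end{description}
The function $S$ is unique, and $m_S$ is unitary if and only if
\begin{equation}\label{eq:unit}
 S(x)\ \text{is unitary for almost every}\ x>0.
\end{equation}
Up to equivalence, the reflection positive one-parameter groups with cyclic $\cE_+$ are therefore exactly the direct sums of a space $\cE_{\rm fix}$ as in Theorem~\ref{thm:NO} and a quadruple
\[ \big(L^2(\R,\cM),\,L^2(\R_+,\cM),\,\theta_{m_S},\,U\big), \]
where $S$ is a Schur function on $Q$ satisfying \eqref{eq:unit}. Two of them are equivalent if and only if their fixed spaces have the same dimension and $S'=WSW^{-1}$ for a constant unitary operator $W\colon\cM\to\cM'$.
\end{thm}

\begin{proof}
Propositions~\ref{prop:suff} and~\ref{prop:nec} and Lemma~\ref{lem:ball} show that (i) and (ii) are equivalent. By the same lemma,
\[ S\mapsto F,\qquad F(z)=\big(S(z)+b(z)\big)\big(\1+b(z)S(z)\big)^{-1}, \]
is a bijection from the Schur functions on $Q$ onto the holomorphic functions $F$ on $Q$ with $\|xF(z)+iy\1\|\le|z|$. Every such $F$ is bounded on sectors. If $S(x+iy)\to S(x)$ strongly, then $F(x+iy)\to m_S(x)$ strongly, because $|b(x)|<1$. So $F$ is the extension of $m_S$. This proves the equivalence of (ii) and (iii) and the uniqueness of $S$. The unitarity criterion is the last part of Lemma~\ref{lem:ball}.

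The normal form now follows from Theorem~\ref{thm:NO}. An equivalence preserves the fixed spaces and their complements. On the complements it intertwines the translations and the projections onto the subspaces $U_t\cE_+$, hence all multiplications by scalar functions. It is therefore a translation invariant decomposable operator, that is, a constant unitary operator $W$. Finally, $W$ intertwines the involutions if and only if $m_{S'}=Wm_SW^{-1}=m_{WSW^{-1}}$.
\end{proof}

\begin{rem}
By (ii) and (A1), a reflection positive symbol is determined by its values on any set of positive measure.
\end{rem}

In finite multiplicity, condition \eqref{eq:unit} can be expressed by a measure.

\begin{cor}\label{cor:finite}
Let $\dim\cM<\infty$. The unitary reflection positive symbols correspond bijectively to the triples $(\cM_1,C,\sigma)$ of the following kind: $\cM_1\subseteq\cM$ is a subspace, $C\in B(\cM_1)$ is hermitian, and $\sigma$ is a finite positive $B(\cM_1)$-valued Borel measure on $\R\cup\{\infty\}$ whose restriction to $\R_+$ is singular with respect to Lebesgue measure. The extension of the corresponding symbol is
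\begin{equation}\label{eq:mLambda}
 m(z)=\1_{\cM_1^\perp}\oplus\big(\Lambda(z^2)-iz\big)\big(\Lambda(z^2)+iz\big)^{-1},
\end{equation}
where
\begin{equation}\label{eq:pick}
 \Lambda(\zeta)=C+\int_{\R\cup\{\infty\}}\frac{1+t\zeta}{t-\zeta}\,d\sigma(t)
\end{equation}
and the integrand is $\zeta$ for $t=\infty$.
\end{cor}

\begin{proof}
Let $S$ be a Schur function on $Q$. The space $\ker(\1-S(z))$ reduces the contraction $S(z)$. It does not depend on $z$, by the Maximum Principle applied to $\la S(\cdot)v,v\ra$. We call it $\cM_1^\perp$; on this space $m_S=\1$. On $\cM_1$, the formula
\[ \Lambda(z^2)=i(\1+S(z))(\1-S(z))^{-1} \]
defines a Pick function, because $z\mapsto z^2$ maps $Q$ biholomorphically onto $\C_+$. Every pair $(\cM_1,\Lambda)$ arises from exactly one $S$, given on $\cM_1$ by $S(z)=(\Lambda(z^2)-i)(\Lambda(z^2)+i)^{-1}$. Since $(1-b)/(1+b)=z$, substitution yields \eqref{eq:mLambda}.

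By (A2), Pick functions correspond to pairs $(C,\sigma)$ through \eqref{eq:pick}. Condition \eqref{eq:unit} means that $\Im\Lambda(t+i0)=0$ for almost every $t>0$. Again by (A2), this says that $\sigma$ is singular on $\R_+$.
\end{proof}

\section{OS-quantization in terms of the symbol}\label{sec:3}

In this section we compute the semigroup $e^{-tA}$ of Lemma~\ref{lem:os} from the extension of $m$. Part (a) below is the known description of a positive Hankel operator by its Carleson measure (\cite{ANS22,Sch24}).

\begin{prop}\label{prop:os}
Let $m$ be reflection positive, let $P$ be the spectral measure of $A$, and put $\gamma=qE_i$. Then $\ker A=\{0\}$, and the $B(\cM)$-valued measure $d\mu(\lambda)=(1+\lambda)^2\gamma^*dP(\lambda)\gamma$ on $\R_+$ has the following properties:
\begin{description}
\item[\rm(a)] For $f,g\in C_c^\infty(\R_+)$ and $v,w\in\cM$,
\[ \la\theta_m(fv),gw\ra=\int_0^\infty\cL f(\lambda)\overline{\cL g(\lambda)}\,\la d\mu(\lambda)v,w\ra. \]
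Thus $\hat\cE$ is the Hilbert space obtained from the functions $\cL f\cdot v$ with this scalar product, and $e^{-tA}$ acts by multiplication with $e^{-t\lambda}$.
\item[\rm(b)] For $\psi\in C_c(\R_+)$ and $v\in\cM$,
\[ \int_0^\infty\psi(\lambda)\la d\mu(\lambda)v,v\ra=-\frac1\pi\lim_{\varepsilon\to0+}\int_0^\infty\psi(\lambda)\Im\la m(\varepsilon+i\lambda)v,v\ra\,d\lambda. \]
\end{description}
\end{prop}

\begin{proof}
For $f\in\cE_+$ we have $\la e^{-tA}qf,qf\ra=\la U_tf,\theta_mf\ra\to0$ as $t\to\infty$. Hence $\ker A=\{0\}$.

(a) From $fv=\int_0^\infty(f+f')(t)\,U_tE_iv\,dt$ we get $q(fv)=(\1+A)(\cL f)(A)\gamma v$. The Spectral Theorem now gives (a).

(b) Put $z=is$. By \eqref{eq:K} and \eqref{eq:ext},
\[ m(is)=2s(1+s)^2\Big(\gamma^*(A^2-s^2)^{-1}\gamma+E_i^*P_+(L_0+s^2)^{-1}\theta_mE_i\Big). \]
The second summand is holomorphic for $s\in\C_r$ and hermitian for $s>0$. For $a>0$, the function
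\[ \frac{2s(1+s)^2}{a^2-s^2}-\frac{(1+a)^2}{a-s} \]
has a removable singularity at $s=a$. For a compact interval $I\subseteq\R_+$, it follows that
\[ \la m(is)v,v\ra-\int_I\frac{\la d\mu(a)v,v\ra}{a-s} \]
extends holomorphically across the interior of $I$, with real values there. Choose $I$ so that its interior contains the support of $\psi$, and put $s=\lambda-i\varepsilon$. Then $-\frac1\pi\Im(a-s)^{-1}$ is the Poisson kernel, and (b) follows.
\end{proof}

\begin{exs}\label{exs}
(a) Let $B\ge0$ be a selfadjoint operator on $\cM$ with trivial kernel. The constant Schur function $S=(B-i)(B+i)^{-1}$ gives $m(p)=(B-ip)(B+ip)^{-1}$. This is the symbol of the minimal dilation of $e^{-tB}$ found in \cite[Prop.~4.4, Ex.~4.6]{NO15}.

(b) Let $\cM=\C$ and $\Lambda(\zeta)=\sqrt\zeta$. Then $m(p)=-i\operatorname{sgn}p$ and $d\mu=\frac1\pi d\lambda$. So $H_m$ is the Carleman operator with kernel $\frac1{\pi(s+t)}$.

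(c) Let $\sigma_0\neq0$ be any finite positive singular measure on $\R_+$, and put
\[ \Lambda(\zeta)=\sqrt\zeta+\int_0^\infty\frac{1+t\zeta}{t-\zeta}\,d\sigma_0(t). \]
This function extends continuously to the negative half line, and $\Im\Lambda(-\lambda^2+i0)=\lambda$. Proposition~\ref{prop:os} gives
\[ d\mu(\lambda)=\frac{2\lambda^2\,d\lambda}{\pi\,|\Lambda(-\lambda^2+i0)-\lambda|^2}. \]
The density is strictly positive. We thus obtain pairwise inequivalent groups of multiplicity one, all of which quantize to multiplication by $e^{-t\lambda}$ on $L^2(\R_+,d\lambda)$. By Corollary~\ref{cor:maxfin} below, none of them is maximal.
\end{exs}

\section{The case where $\cE_+$ is maximal}\label{sec:4}

In this section we determine the maximal symbols and show that they produce all positive contractive Hankel operators. The multiplicity is arbitrary, except in Corollary~\ref{cor:maxfin}.

\subsection{Maximal symbols}

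\begin{thm}\label{thm:max}
For a unitary symbol $m$, the following are equivalent:
\begin{description}
\item[\rm(i)] $m$ is maximal.
\item[\rm(ii)] On $\R_+$, the symbol $m$ agrees almost everywhere with a holomorphic function on $\C_r$ satisfying $\Im m(z)\le0$.
\end{description}
The formula
\begin{equation}\label{eq:T}
 m(z)=(T(z)-i)(\1-iT(z))^{-1},\qquad z\in\C_r,
\end{equation}
defines a bijection from the Schur functions $T$ on $\C_r$ with $T(x)=T(x)^*$ for $x>0$ onto the maximal symbols.
\end{thm}

\begin{proof}
For invertible $X$ we have
\[ \Delta_z(-X^{-1},Xv)=x\big(\|Xv\|^2-\|v\|^2\big)-2y\Im\la Xv,v\ra. \]
So $X$ and $-X^{-1}$ both satisfy the conditions of Lemma~\ref{lem:ball} if and only if
\begin{equation}\label{eq:two}
 x\,\big|\|v\|^2-\|Xv\|^2\big|\le-2y\Im\la Xv,v\ra\quad\text{for all}\quad v\in\cM.
\end{equation}

(i) $\Rightarrow$ (ii): By Lemma~\ref{lem:max} and Theorem~\ref{thm:main}, both $m$ and $n=-m^*$ have extensions. Put $m(\bar z)=-n(z)^*$ for $z\in Q$. Then $m$ is holomorphic on $\C_r\setminus\R_+$ and bounded near each point of $\R_+$. Its weak limits from above and from below agree almost everywhere on $\R_+$. Adding the Cauchy formulas for the upper and lower halves of a rectangle, we see that $m$ extends holomorphically to $\C_r$.

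This function is unitary on $\R_+$, so the Identity Theorem gives
\begin{equation}\label{eq:refl}
 m(\bar z)^*=m(z)^{-1}\quad\text{for}\quad z\in\C_r.
\end{equation}
Hence $n(z)=-m(z)^{-1}$, and $X=m(z)$ satisfies \eqref{eq:two} for $z\in Q$. In particular, $\Im m(z)\le0$ on $Q$, and by continuity on $\R_+$. On the fourth quadrant the inequality follows from $\la m(\bar z)Xv,Xv\ra=\la Xv,v\ra$.

(ii) $\Rightarrow$ (i): Again \eqref{eq:refl} holds. Extend $m$ to the left half plane by $m(-\bar z)=m(z)^*$, so that $m(-z)=m(z)^{-1}$. Then $N(s)=m(is)$ is a Pick function, extended to $\C\setminus\R$ by $N(\bar s)=N(s)^*$. For $z\in Q$, $X=m(z)$ and $v\in\cM$, apply (A2) with
\[ s_1=-iz,\quad s_2=iz,\qquad v_1=v,\quad v_2=Xv. \]
As $N(s_1)=X$ and $N(s_2)=X^{-1}$, we obtain a positive semidefinite matrix with entries
\[ a_{11}=a_{22}=-\frac{\Im\la Xv,v\ra}x,\qquad a_{12}=\frac{\|Xv\|^2-\|v\|^2}{2y}. \]
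This proves \eqref{eq:two}. So $m(z)$ and $-m(z)^{-1}$ are extensions of $m$ and $-m^*$ as in Theorem~\ref{thm:main}(ii). By Lemma~\ref{lem:max}, $m$ is maximal.

It remains to discuss \eqref{eq:T}. If $m$ is as in (ii), then $T=-i(m+i)(m-i)^{-1}$ is a Schur function on $\C_r$. It is the only solution of \eqref{eq:T}, and it is hermitian where $m$ is unitary.

Conversely, let $T$ be given. For a unit vector $u$, the harmonic function $\Re\la(\1-iT(z))u,u\ra$ is non-negative and equals $1$ at $z=1$. By Harnack's inequality, its value at $z$ has a positive lower bound independent of $u$. So $\1-iT(z)$ is invertible, and \eqref{eq:T} defines a holomorphic function that is unitary on $\R_+$. For $v=(\1-iT(z))u$ we have $\Im\la m(z)v,v\ra=\|T(z)u\|^2-\|u\|^2\le0$, so (ii) holds.
\end{proof}

For $\cM=\C$, a different parametrization of the maximal symbols, by outer functions attached to measures, is given in \cite[Ch.~4]{Sch23}. In our terms the finite multiplicity case reads as follows.

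\begin{cor}\label{cor:maxfin}
Let $\dim\cM<\infty$. The maximal symbols are exactly the symbols \eqref{eq:mLambda} with
\[ \Lambda(\zeta)=\int_{[0,\infty]}\frac{(1+\lambda^2)\,\zeta}{\zeta+\lambda^2}\,d\rho(\lambda), \]
where $\rho$ is a finite positive $B(\cM_1)$-valued measure and the integrand is $\zeta$ for $\lambda=\infty$. In particular, maximality implies $\sigma(\R_+)=0$.
\end{cor}

\begin{proof}
Let $T$ be as in Theorem~\ref{thm:max}. As in Corollary~\ref{cor:finite}, we split off the constant space $\cM_1^\perp=\ker(\1-T(z))=\ker(\1-m(z))$. On $\cM_1$, the function $Z=(\1+T)(\1-T)^{-1}$ then ranges over all holomorphic functions on $\C_r$ with $\Re Z\ge0$ and $Z(\bar z)=Z(z)^*$. Formula \eqref{eq:T} becomes $m=(Z-i)(Z+i)^{-1}$, so $\Lambda(z^2)=zZ(z)$.

The conditions on $Z$ mean that $N(\zeta)=iZ(-i\zeta)$ is a Pick function with $N(-\bar\zeta)^*=-N(\zeta)$. By the uniqueness in (A2), the latter holds if and only if the constant term of $N$ vanishes and its measure is symmetric. Symmetrizing the integrand gives Cauer's representation \cite{Ca32}
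\[ Z(z)=\int_{[0,\infty]}\frac{(1+\lambda^2)\,z}{z^2+\lambda^2}\,d\rho(\lambda), \]
and hence the formula for $\Lambda$. This $\Lambda$ extends holomorphically across $\R_+$ with hermitian values, so $\sigma(\R_+)=0$ by Stieltjes inversion.
\end{proof}

\subsection{Realization of positive Hankel operators}

The next theorem extends the scalar result of \cite[Ch.~5]{Sch23} to all multiplicities. Its proof is a symmetric variant of the method of Adamyan, Arov and Krein \cite{AAK71}, who obtain symbols by extending an isometry.

\begin{thm}\label{thm:hankel}
Let $H\in B(\cE_+)$ satisfy $0\le H\le\1$ and $\la HU_tf,g\ra=\la Hf,U_tg\ra$ for $f,g\in\cE_+$ and $t\ge0$. Then $H=H_m$ for a maximal symbol $m$.
\end{thm}

\begin{proof}
The unitary operator $W=-\1+2\int_0^\infty e^{-t}U_t\,dt$ multiplies $\hat f$ by $\frac{1-ip}{1+ip}$. It maps $\cE_+$ into itself, and $\la HWf,g\ra=\la Hf,Wg\ra$ for $f,g\in\cE_+$. By (A3), it is a bilateral shift with $\bigcap_nW^n\cE_+=\{0\}$ and $\bigcup_nW^n\cE_+$ dense in $\cE$.

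Let $\cF$ be the Hilbert space obtained from $\cE_+\oplus\cE_+$ and the semidefinite form $\|f\|^2+\|g\|^2+2\Re\la Hf,g\ra$. We identify $\cE_+$ with the image of the first summand. The flip induces a unitary involution $\vartheta$ of $\cF$ with $\la\vartheta f,g\ra=\la Hf,g\ra$ for $f,g\in\cE_+$. As $\cE_++\vartheta\cE_+$ is dense in $\cF$, the space $(\1+\vartheta)\cE_+$ is dense in $\ker(\vartheta-\1)$. By Lemma~\ref{lem:max}, $\cE_+$ is maximal $\vartheta$-positive.

For $f,g\in\cE_+$, the expression
\[ \|f+\vartheta Wg\|^2=\|f\|^2+\|g\|^2+2\Re\la HWg,f\ra \]
is symmetric in $f$ and $g$. So $\tau(f+\vartheta Wg)=g+\vartheta Wf$ defines a unitary involution on the closure of $\cE_++\vartheta W\cE_+$. We extend it by the identity on the orthogonal complement. Then $V=\vartheta\tau$ is unitary, agrees with $W$ on $\cE_+$, and satisfies $\vartheta V\vartheta=V^{-1}$. Let $\cG$ be the closure of $\bigcup_nV^{-n}\cE_+$. The map $V^{-n}f\mapsto W^{-n}f$ identifies $(\cG,V)$ with $(\cE,W)$.

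We claim that $\vartheta\cG=\cG$. By Lemma~\ref{lem:max}, the form $\beta(u,u')=-\la\vartheta u,u'\ra$ is positive semidefinite on $\cF\ominus\cE_+$. This space contains $\cG^\perp$, which is invariant under $V^{\pm1}$. Put $Y=V-V^{-1}$. For $u\in\cG^\perp$, the numbers $a_n=\beta(V^nu,V^nu)$, $n\in\Z$, satisfy
\[ a_{n+1}-2a_n+a_{n-1}=\beta(YV^nu,YV^nu)\ge0, \]
because $V$ is $\beta$-symmetric. A bounded convex sequence on $\Z$ is constant, so $\beta(Yu,Yu)=0$. By the Cauchy--Schwarz inequality, $\vartheta Yu$ is orthogonal to $\cF\ominus\cE_+$, hence lies in $\cE_+$. The subspace $\vartheta Y\cG^\perp$ of $\cE_+$ is invariant under $V^{\pm1}$, so it lies in $\bigcap_{n\geq0}W^n\cE_+=\{0\}$. Since $Y$ is injective on $\cG$, we conclude that $\cG^\perp=\ker Y$. The claim now follows from $\vartheta Y\vartheta=-Y$.

Thus $\vartheta$ restricts to a unitary involution $\theta$ of $\cG\cong\cE$ with $\theta W\theta=W^{-1}$. Replacing $W$ by $W^{-1}$ amounts to replacing $p$ by $-p$, so the functional calculus gives $\theta U_t\theta=U_{-t}$. Hence $\theta=\theta_m$ for a unitary symbol $m$ with $H_m=H$. Finally, $\cE_+$ is maximal in $\cG$ because it is maximal in $\cF$.
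\end{proof}

\section{Maximal extensions in finite multiplicity}\label{sec:5}

In this section $\dim\cM<\infty$. We show that $\cE_+$ can be enlarged to a maximal $\theta$-positive subspace without losing its invariance. Extension problems of this type go back to Phillips \cite{Ph61}. We first treat rational symbols and then use the classification to pass to the limit.

An inner function $\phi$ on $\C_+$ defines a unitary operator $M_\phi$ on $\cE$ by $\hat{M_\phi f}(p)=\phi(-p)\hat f(p)$. It commutes with $U$ and maps $\cE_+$ into itself. For symbols $m$ and $g$, the relation $\theta_m=M_\phi^*\theta_gM_\phi$ means that
\begin{equation}\label{eq:fact}
 m(p)=\phi(-p)^*g(p)\phi(p)\quad\text{for almost every}\quad p\in\R.
\end{equation}

\begin{lem}\label{lem:rat}
Every rational unitary reflection positive symbol $m$ has a factorization \eqref{eq:fact} with $g$ maximal and $\phi$ inner.
\end{lem}

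\begin{proof}
Put $\theta=\theta_m$ and $[f,h]=\la\theta f,h\ra$. The $[\cdot,\cdot]$-orthogonal space of $\cE_+$ is $\cZ=\theta(\cE_+^\perp)$, and the radical of the form on $\cZ$ is $\cN=\cZ\cap\cE_+$. Now $\theta\cN$ is the kernel of the compression of $\theta$ to $\cE_+^\perp$. This compression is unitarily equivalent to $H_{m^*}$, which has finite rank by (A4). So $\cY=\cZ/\cN$ is a finite-dimensional space with a non-degenerate hermitian form.

For $t\ge0$, the operators $U_t$ preserve $\cZ$ and $\cN$ and are symmetric for $[\cdot,\cdot]$. They induce a semigroup $e^{tB}$ on $\cY$ with symmetric generator $B$. Choose a $B$-invariant subspace $\cY_+$ as in (A5), let $\cZ_+\subseteq\cZ$ be its inverse image, and put $\cF=\cE_++\cZ_+$.

The space $\cF$ is closed, because $\cE_+$ has finite codimension in it. It is $\theta$-positive and invariant under $U_t$ for $t\ge0$. Its $[\cdot,\cdot]$-orthogonal space $\theta(\cF^\perp)$ is the inverse image in $\cZ$ of the orthogonal space of $\cY_+$. So $\cF^\perp$ is $\theta$-negative, and $\cF$ is maximal by Lemma~\ref{lem:max}.

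Since $\cF$ is cyclic and $U$ has no non-zero fixed vectors, Theorem~\ref{thm:NO} applies to $(\cE,\cF,\theta,U)$. Its multiplicity space can be taken to be $\cM$, because its dimension is the spectral multiplicity of $U$. We obtain a unitary operator $\Phi$ commuting with $U$ such that $\Phi\cF=\cE_+$ and $\Phi\theta\Phi^*=\theta_g$ with $g$ maximal. As $\Phi\cE_+\subseteq\cE_+$, (A3) shows that $\Phi=M_\phi$ for an inner function $\phi$.
\end{proof}

\begin{thm}\label{thm:fact}
Let $\dim\cM<\infty$. A unitary symbol $m$ is reflection positive if and only if it has a factorization \eqref{eq:fact} with $g$ maximal and $\phi$ inner. In this case $M_\phi^*\cE_+$ is a maximal $\theta_m$-positive subspace that contains $\cE_+$ and is invariant under $U_t$ for $t\ge0$.
\end{thm}

\begin{proof}
The sufficiency and the last assertion follow from $\theta_m=M_\phi^*\theta_gM_\phi$.

Let $m$ be reflection positive, with parameters $(\cM_1,C,\sigma)$. The constant symbol $\1$ is maximal, so we may assume $\cM_1=\cM$. Choose finitely supported positive measures $\sigma_k$ converging weakly to $\sigma$ on the compact space $\R\cup\{\infty\}$. The Pick functions $\Lambda_k$ defined by $(C,\sigma_k)$ are rational, hermitian on $\R$ off their poles, and converge pointwise to $\Lambda$ on $\C_+$. The rational functions
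\[ m_k(z)=(\Lambda_k(z^2)-iz)(\Lambda_k(z^2)+iz)^{-1} \]
satisfy $m_k(-p)=m_k(p)^*$ on $\R$. By Corollary~\ref{cor:finite} they are unitary reflection positive symbols, and $m_k(z)\to m(z)$ on $Q$.

Lemma~\ref{lem:rat} and the uniqueness of extensions give
\[ m_k(z)=\phi_k(-\bar z)^*g_k(z)\phi_k(z)\quad\text{for}\quad z\in Q, \]
with $\phi_k$ inner and $g_k$ maximal. Let $T_k$ be the parameter of $g_k$ in \eqref{eq:T}. By Montel's Theorem we may assume that $\phi_k\to\phi$ on $\C_+$ and $T_k\to T$ on $\C_r$, where $\phi$ and $T$ are Schur functions. Then $T$ is hermitian on $\R_+$. By Theorem~\ref{thm:max} it defines a maximal symbol $g$, and $g_k\to g$ pointwise on $\C_r$. Hence
\[ m(z)=\phi(-\bar z)^*g(z)\phi(z)\quad\text{for}\quad z\in Q. \]
Taking boundary values gives \eqref{eq:fact} for $p>0$, and taking adjoints gives it for $p<0$. In particular, $|\det\phi(-p)|\,|\det\phi(p)|=1$ almost everywhere. Both factors are at most $1$, and a contraction whose determinant has modulus $1$ is unitary. So $\phi$ is inner.
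\end{proof}

\begin{rem}
The approximation and the determinant argument use $\dim\cM<\infty$. We do not know whether Theorem~\ref{thm:fact} holds in infinite multiplicity.
\end{rem}

\appendix
\section{Tools from function theory and linear algebra}\label{app}

In this appendix we state the classical results used above.

\begin{description}
\item[\rm(A1)] \emph{Boundary values} (\cite[\S V.2]{SFBK10}, after a conformal map). A bounded holomorphic $B(\cM)$-valued function on a half plane, a quadrant or a sector has strong non-tangential limits at almost every boundary point. It is determined by these limits on any set of positive measure.

\item[\rm(A2)] \emph{Pick functions} (\cite[\S5]{GT00}). For $\dim\cM<\infty$, formula \eqref{eq:pick} is a bijection between Pick functions and pairs $(C,\sigma)$ of a hermitian matrix and a finite positive matrix measure on $\R\cup\{\infty\}$. The non-tangential limit $\Lambda(t+i0)$ exists for almost every $t\in\R$, and $\frac1\pi(1+t^2)^{-1}\Im\Lambda(t+i0)$ is the density of the absolutely continuous part of $\sigma$.

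Now let $\cM$ be arbitrary, and let $N$ be a Pick function, extended by $N(\bar s)=N(s)^*$. For $v_1,\dots,v_n\in\cM$ and $s_1,\dots,s_n\in\C\setminus\R$ with $s_j\ne\bar s_k$, the matrix
\[ a_{jk}=\frac{\la N(s_j)v_j,v_k\ra-\la v_j,N(s_k)v_k\ra}{s_j-\bar s_k} \]
is positive semidefinite. Indeed, after compressing $N$ to the span of the $v_j$, formula \eqref{eq:pick} exhibits it as the Gram matrix
\[ a_{jk}=\int_{\R\cup\{\infty\}}\frac{1+t^2}{(t-s_j)(t-\bar s_k)}\,\la d\sigma(t)v_j,v_k\ra. \]

\item[\rm(A3)] \emph{Translations} (\cite[Ch.~II]{LP67}). The bounded operators on $\cE$ commuting with $U$ are the multiplications of $\hat f$ by bounded measurable $B(\cM)$-valued functions. The unitary ones that map $\cE_+$ into itself are the $M_\phi$ with $\phi$ inner. If $W$ multiplies $\hat f$ by $\frac{1-ip}{1+ip}$, then $\cE=\bigoplus_{n\in\Z}W^nE_i\cM$ and $\cE_+=\bigoplus_{n\ge0}W^nE_i\cM$.

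\item[\rm(A4)] \emph{Kronecker's Theorem} (\cite[Ch.~1]{Pe03}, applied to each entry). A Hankel operator with a bounded rational matrix symbol has finite rank.

\item[\rm(A5)] \emph{Pontryagin's Theorem in finite dimension} (cf.\ \cite[Ch.~IX]{Bo74}). Let $B$ be symmetric for a non-degenerate hermitian form $[\cdot,\cdot]$ on a finite-dimensional complex space $\cY$. Then there is a $B$-invariant subspace $\cY_+$ such that the form is non-negative on $\cY_+$ and non-positive on its orthogonal space.

This follows by induction on $\dim\cY$. Let $e$ be an eigenvector of $B$; its orthogonal space $\cY'$ is invariant. If $[e,e]\ne0$, apply the induction hypothesis to $\cY'$ and add $\C e$ when $[e,e]>0$. If $[e,e]=0$, apply it to $\cY'/\C e$ and take the inverse image.
\end{description}

\end{document}
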